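\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}[section]
\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}

\begin{document}

\title{The Palais--Smale condition for mean field equations and Toda systems with sign-changing prescribed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact Riemann surface of area $1$ we consider the equation
$$-\Delta u=\rho\Big(\frac{he^u}{\int_Mhe^u}-1\Big),$$
where $h\in C^1$ may change sign and has $0$ as a regular value. We prove that its functional satisfies the Palais--Smale condition for every $\rho\notin8\pi\N$. This was proved for positive $h$ by Malchiodi, Malizia and Martinazzi, and was recorded as open for sign-changing $h$ by De Marchis, L\'opez-Soriano and Ruiz. For the $SU(3)$ Toda system with generic sign-changing $h_1,h_2$ the answer is different: the condition holds for all $\rho_1,\rho_2\notin4\pi\N$ if and only if $h_1$ and $h_2$ are nowhere positive together. The main step is to show, with no bound on the total mass, that blowup at any scale takes place where the prescribed function is positive.
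\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected Riemann surface of area $1$, let $\rho>0$, and let $h\in C^1(M)$ be positive somewhere. The critical points of
$$I_\rho(u)=\frac12\int_M|\nabla u|^2+\rho\int_Mu-\rho\log\int_Mhe^u$$
on the open set $\{u\in H^1(M):\int_Mhe^u>0\}$ solve the mean field equation
\begin{equation}\label{mfe}
-\Delta u=\rho\Big(\frac{he^u}{\int_Mhe^u}-1\Big).
\end{equation}
This equation governs the prescription of Gauss curvature and arises in abelian Chern--Simons theory. Its nonabelian counterpart is the $SU(3)$ Toda system, whose functional is
$$J_{\rho_1,\rho_2}(u)=\frac13\int_M\big(|\nabla u_1|^2+\nabla u_1\nabla u_2+|\nabla u_2|^2\big)+\sum_{i=1}^2\rho_i\Big(\int_Mu_i-\log\int_Mh_ie^{u_i}\Big),$$
defined where both integrals $\int_Mh_ie^{u_i}$ are positive.

Write $\overline u=\int_Mu$. A \emph{Palais--Smale sequence} is a sequence $(u_n)$ along which the derivative of the functional tends to zero in $H^{-1}$. We call it \emph{compact} if a subsequence of $u_n-\overline{u_n}$ converges in $H^1$ to a point of the domain. The \emph{Palais--Smale condition} holds at a level $\Lambda\in\R$ if every such sequence with energy tending to $\Lambda$ is compact.

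For positive functions, exact solutions form a compact set when $\rho\notin8\pi\N$ \cite{BM,LS}, respectively when $\rho_1,\rho_2\notin4\pi\N$ \cite{LWYZ}. For a long time the Palais--Smale condition was not known, and existence theorems went around it by Struwe's monotonicity trick; see \cite{ST,BJMR}. Malizia \cite{Mal} obtained it for $I_\rho$ under a Morse index bound, and that bound was recently removed.

\begin{thm}[Malchiodi--Malizia--Martinazzi \cite{MMM}]\label{thm-mmm}
If $h\in C^1(M)$ is positive and $\rho\notin8\pi\N$, then every Palais--Smale sequence of $I_\rho$ is compact.
\end{thm}

When $h$ changes sign, the normalization $\int_Mhe^u=\rho$ gives no control of the total mass $\int_M|h|e^u$. Call $h$ \emph{nondegenerate} if $\nabla h\ne0$ on $\{h=0\}$. For exact solutions one has the following result.

\begin{thm}[De Marchis--L\'opez-Soriano--Ruiz \cite{DLR}]\label{thm-dlr}
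If $h\in C^{2,\alpha}(M)$ changes sign and is nondegenerate, and $\rho\notin8\pi\N$, then the solutions of \eqref{mfe} with $\overline u=0$ form a compact set.
\end{thm}

The proof uses moving planes near the nodal line, following Chen and Li \cite{CL97}. This pointwise method does not apply to an equation with an $H^{-1}$ error, and the introduction of \cite{DLR} states that the Palais--Smale property is open. Our first theorem proves it, and contains both results above.

\begin{thm}\label{thm-1}
Let $h\in C^1(M)$ be nondegenerate and positive somewhere, and let $(u_n)$ be a Palais--Smale sequence of $I_\rho$ with $\int_Mhe^{u_n}=\rho$. If $(u_n)$ is not compact, then $\rho=8\pi k$ with $k\in\N$, and along a subsequence
$$\int_Mh^-e^{u_n}\to0,\qquad he^{u_n}\rightharpoonup8\pi\sum_{j=1}^k\delta_{p_j},$$
where the points $p_j\in\{h\ge0\}$ need not be distinct. In particular, for $\rho\notin8\pi\N$ the Palais--Smale condition holds at every level.
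\end{thm}

For the Toda system, the answer depends on the relative position of $h_1$ and $h_2$.

\begin{thm}\label{thm-2}
Let $h_1,h_2\in C^2(M)$ be nondegenerate and positive somewhere.

$(a)$ If $\{h_1\ge0\}\cap\{h_2\ge0\}=\emptyset$ and $\rho_1,\rho_2\notin4\pi\N$, then every Palais--Smale sequence of $J_{\rho_1,\rho_2}$ is compact.

$(b)$ Suppose that $h_1(p)=0<h_2(p)$ at some point $p$. If $\rho_1=4\pi N+6\pi$ with an integer $N\ge7$, and $\rho_2\in(4\pi,6\pi)$, then the Palais--Smale condition for $J_{\rho_1,\rho_2}$ fails at every level.
\end{thm}

\begin{cor}\label{cor}
Assume in addition that at least one $h_i$ changes sign, and that $\nabla h_1,\nabla h_2$ are linearly independent at every common zero. Then the Palais--Smale condition holds at all levels for all $\rho_1,\rho_2\notin4\pi\N$ if and only if $\{h_1>0\}\cap\{h_2>0\}=\emptyset$.
\end{cor}

Sign-changing functions also appear in the work of Sun and Zhu \cite{SZ} on minimizers of $J_{4\pi,\rho_2}$. Having no classification of local masses, they locate the blowup by the sign of the prescribed functions. Subharmonicity and the Brezis--Merle inequality exclude all concentration except at a point where $h_1>0$, and the other component stays bounded above. Arguments of this kind do not differentiate the coefficient, so they survive the errors in a Palais--Smale sequence. We use the subharmonicity argument in the proof of Theorem \ref{thm-2}$(a)$.

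In \cite{SZ} the mass bound comes from minimality. Here it comes from a study of the minimum of the solution over a disc, because at a minimum the negative part of the equation is small. A bubble forces this minimum to decay like $r^{-4}$ on the exponential scale, whereas the area weighted by $|h|$ grows at most like $r^3$. Since $4>3$, the nodal line cannot screen a bubble. In the Toda system a second component can lower the rate from $4$ to $2$, and this produces the examples in $(b)$.

We borrow several other devices. The comparison of $u_n$ with the solution of a linear equation is taken from \cite{Mal}. Truncation by Kato's inequality, combined with an integral test, is used in \cite{DLR}. The scheme of extracting bubbles and estimating necks goes back to \cite{LS}, and our decay estimate is a relative of Shafrir's sup+inf inequality \cite{Sh}. The paper \cite{DLR} also allows conical singularities, which we do not treat. Nor do we determine all the parameters at which the condition fails in case $(b)$.

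Section 2 studies the minimum over discs, and Section 3 extracts and counts the bubbles. Theorem \ref{thm-1} is proved in Section 4 and Theorem \ref{thm-2} in Section 5. The letters $C,c$ denote positive constants independent of $n$, and subsequences are not relabelled.

\section{Analysis on the minimum over discs}

In Sections 2--4 the function $h\in C^1(M)$ is nondegenerate, and $w_n\in W^{2,4}(M)$ solves
\begin{equation}\label{eq-w}
-\Delta w_n=f_n+\omega_n,\qquad f_n=he^{w_n+\phi_n},
\end{equation}
where $(\phi_n)$ is precompact in $H^1(M)$ and $(\omega_n)$ is bounded in $L^4(M)$. Both compactness statements will follow from the next alternative.

\begin{prop}\label{prop}
Along a subsequence, one of the following holds:

$(i)$ $w_n\le C$, and $w_n-\overline{w_n}$ converges in $C^1(M)$;

$(ii)$ $\int_Mf_n^-\to0$ and $f_n\rightharpoonup8\pi\sum_{j=1}^k\delta_{p_j}$, with $k\ge1$ and $h(p_j)\ge0$.
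\end{prop}

We first localize. Take isothermal coordinates with $g=e^\psi|dx|^2$ on $\overline{B_3}\subset\R^2$. Let $z_n$ solve the Euclidean equation $-\Delta z_n=e^\psi\omega_n$ in $B_3$ with zero boundary values, so that $z_n$ is bounded in $W^{2,4}$. Replace $w_n,\phi_n$ by $w_n-z_n$, $\phi_n+z_n+\psi$. Omitting the index $n$, we get
$$-\Delta w=f=he^{w+\phi}\quad\text{in }B_3,$$
and $f\,dx$ is the measure $f_n\,dV_g$. For $x\in B_2$ and small $r$, let $\phi_{x,r}$ be the mean of $\phi$ on $B(x,r)$, and define
\begin{gather*}
m(x,r)=\min_{\overline{B(x,r)}}w,\qquad D(x,r)=\frac{m(x,r)-m(x,2r)}{\log2},\\
\lambda(x,r)=r^2\big(|h(x)|+r\big)e^{m(x,r)+\phi_{x,r}}.
\end{gather*}
The \emph{rescaling at $(x,r)$} consists of
$$W(y)=w(x+ry)-m(x,r),\quad\Phi(y)=\phi(x+ry)-\phi_{x,r},\quad H(y)=\frac{h(x+ry)}{|h(x)|+r}.$$
With $\lambda=\lambda(x,r)$, it satisfies
$$-\Delta W=F:=\lambda He^{W+\Phi},\qquad\min_{\overline{B_1}}W=0.$$

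We have $|H|\le C(1+|y|)$. If $B(x,Rr)\subset B_3$, Trudinger's inequality gives $\int_{B_R}e^{s|\Phi|}\le C(s,R)$ for every $s$. If $r_n\to0$, then $\|\nabla\Phi_n\|_{L^2(B_R)}\to0$ by precompactness, so $e^{\Phi_n}\to1$ in every $L^s_{\rm loc}(\R^2)$. By nondegeneracy, a subsequence of $H_n$ then converges locally uniformly to a nonzero affine function. We can therefore fix $r_0\le1/10$ such that, for $x\in B_2$ and $r\le r_0$:
\begin{itemize}
\item $B_1$ contains a disc $B'$ of radius $1/4$ on which $|H|\ge c$;
\item $|\phi_{x,2r}-\phi_{x,r}|\le\frac1{10}\log2$.
\end{itemize}
The second property gives
\begin{equation}\label{growth}
\lambda(x,2r)\le2^{\,3.1-D(x,r)}\lambda(x,r).
\end{equation}
From now on $x\in B_2$ and $r\le r_0$.

For $K\in\R$, Kato's inequality gives $-\Delta\min(W,K)\ge-C_R\lambda e^{K+\Phi}$ in $B_R$. Solving the Dirichlet problem with this right-hand side, we find a continuous function $z$ with
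\begin{equation}\label{kato}
0\le z\le C_R\lambda e^K,\qquad\min(W,K)+z\ \text{ superharmonic in }B_R.
\end{equation}

\begin{lem}\label{lem-upper}
There is $C_0$ such that $\lambda(x,r)\le C_0$.
\end{lem}
\begin{proof}
Let $\chi$ be a cutoff function supported in $B'$, and put $S=\int\chi^4e^{W+\Phi}$. On $B'$ the function $H$ has one sign and $W\ge0$. Testing the equation with $\chi^4$ gives
$$\lambda S\le C\int\chi^2W\le C\int\chi^2e^{W/2}\le CS^{1/2}.$$
Since $S\ge\int\chi^4e^\Phi\ge c$, the lemma follows.
\end{proof}

The next lemma says that fast decay, once started, persists at all larger radii.

\begin{lem}\label{lem-persist}
There is $C_1$ with the following property. If $D(x,r)-C_1\lambda(x,r)\ge7/2$, then for all integers $j\ge0$ with $2^jr\le r_0$,
$$D(x,2^jr)\ge D(x,r)-C_1\lambda(x,r),\qquad\lambda(x,2^jr)\le2^{-j/4}\lambda(x,r).$$
\end{lem}
\begin{proof}
Use \eqref{kato} with $K=0$ and $R=5$. By Hadamard's three circles theorem, the minimum of a superharmonic function over $\overline{B_s}$ is concave in $\log s$. For $s\ge1$, the minimum of $\min(W,0)$ over $\overline{B_s}$ is $m(x,sr)-m(x,r)$. Taking $s=1,2,4$, we obtain
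\begin{equation}\label{three}
D(x,2r)\ge D(x,r)-C_2\lambda(x,r)
\end{equation}
for all $r\le r_0$. Put $C_1=C_2\sum_{j\ge0}2^{-j/4}$. As long as $D\ge7/2$, each doubling of the radius multiplies $\lambda$ by at most $2^{-1/4}$, by \eqref{growth}. The total loss in \eqref{three} is then at most $C_1\lambda(x,r)$. Both estimates follow by induction on $j$.
\end{proof}

\begin{lem}\label{lem-lower}
We have
\begin{gather}
m(x,r)\le\min_Mw_n+C(r),\label{macro}\\
w(x')\ge m(x,r)-C\log\big(2+|x'-x|/r\big)\quad\text{for all }x'\in B_3.\label{lower}
\end{gather}
\end{lem}
\begin{proof}
Fix $r$. By Lemma \ref{lem-upper}, the minimum of the original function $w_n$ over $\overline{B(x,r)}$ is at most some $K=K(r)$. On $M$, the function $P=\min(w_n,K)$ satisfies
$$-\Delta P\ge-|h|e^{K+\phi_n}-|\omega_n|,$$
and the right-hand side is bounded in $L^2$. Since $\Delta P$ has mean zero, it is bounded as a measure. The Green function is bounded below and belongs to $L^2$, so $P\ge\overline P-C(r)$. Hence $\int_M(P-\min_MP)\le C(r)$. This gives \eqref{macro}, because $P$ and $w_n$ have the same minima over $\overline{B(x,r)}$ and over $M$.

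By \eqref{macro}, $D(x,r)\le C$ for $r_0/2<r\le r_0$. For smaller $r$, either $D(x,r)<7/2+C_1C_0$, or Lemma \ref{lem-persist} bounds $D(x,r)-C_1C_0$ by a value of $D$ in that range. Thus $D(x,r)\le C$ for all $r\le r_0$. We obtain \eqref{lower} by summing over dyadic radii, and using \eqref{macro} once the radius exceeds $r_0/2$.
\end{proof}

By \eqref{lower} and Poincar\'e's inequality, $\lambda$ takes comparable values on comparable discs:
\begin{equation}\label{compare}
\lambda(x',r')\le C_L\lambda(x,r)\quad\text{if }|x-x'|\le Lr\text{ and }r/L\le r'\le Lr.
\end{equation}

\begin{lem}\label{lem-reg}
If $\int_{B(x,2r)}|f|\le1$, then $\|F\|_{L^4(B_1)}\le C\lambda$ and $\|W\|_{C^{1,1/2}(B_1)}\le C$.
\end{lem}
\begin{proof}
Write $W=W_1+W_2$ on $B_2$, where $W_2$ is harmonic and $W_1=0$ on $\partial B_2$. Since $\|F\|_{L^1(B_2)}\le1$, Theorem 1 of \cite{BM} gives $\int_{B_2}e^{\alpha|W_1|}\le C(\alpha)$ for $\alpha<4\pi$. By \eqref{lower}, $W\ge-C$ on $B_4$, so $W_2\ge-C$.

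To bound $W_2$ from above, let $K=\log(C_0/\lambda)\ge0$ and use \eqref{kato} on $B_4$. The superharmonic function obtained is bounded below, and it is at most $C$ at the point of $\overline{B_1}$ where $W=0$. The mean value inequality at that point gives $\int_{B_1}\min(W,K)\le C$. On $B'$ we also have
$$(W-K)^+\le e^{W-K+\Phi}+|\Phi|\le C|F|+|\Phi|.$$
Hence $\int_{B'}W\le C$, and so $\int_{B'}W_2\le C$. By Harnack's inequality, $|W_2|\le C$ on $B_{3/2}$. H\"older's inequality now gives $\|F\|_{L^4(B_{3/2})}\le C\lambda$, and interior estimates finish the proof.
\end{proof}

\section{The location and the number of bubbles}

We begin by showing that no limit profile can lie on the nodal line or in the negative region.

\begin{lem}\label{lem-liouville}
Let $H\not\equiv0$ be affine, and let $-\Delta W=He^W$ in $\R^2$ with $-C\log(2+|y|)\le W\le C$. Then $H$ is a positive constant, and
\begin{equation}\label{standard}
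W=-2\log(\mu^2+|y-y_0|^2)+\text{\rm const}
\end{equation}
for some $\mu>0$ and $y_0\in\R^2$. In particular $\int_{\R^2}He^W=8\pi$.
\end{lem}
\begin{proof}
\textbf{Case 1}: $H$ is constant. If $H<0$, then $W$ is subharmonic and bounded above. It is therefore constant, which is impossible. If $H>0$, the lower bound for the circular means of $W$ gives $\int e^W<\infty$. By Chen and Li \cite{CL91}, every solution with finite integral has the form \eqref{standard}.

\textbf{Case 2}: $H$ is not constant. After a rigid motion and the addition of a constant to $W$, we have $H=y_1$. Let $R\ge2$, put $E(R)=\int_{B_R}e^W$, and let $\chi$ be a standard cutoff between $B_R$ and $B_{2R}$. Testing with $\chi y_1$, $\chi W$ and $\chi\,\partial_1W$ gives, respectively,
\begin{align*}
\int_{B_R}y_1^2e^W&\le CR\log R,\\
\int_{B_R}|\nabla W|^2&\le C\log R\int_{B_{2R}}|y_1|e^W+C\log^2R,\\
E(R)&\le\frac CR\int_{B_{2R}}\big(|\nabla W|^2+|y_1|e^W\big).
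\end{align*}
Combining these with the Cauchy--Schwarz inequality, we get
$$E(R)\le CR^{-1}\log^2R+CR^{-1/2}(\log R)^{3/2}E(4R)^{1/2}.$$
So $E(R)=O(R^\gamma)$ with $\gamma\ge0$ implies $E(R)=O(R^{\gamma/2-1/4})$. Starting from $\gamma=2$, three steps give $E(R)\to0$ as $R\to\infty$. This is absurd.
\end{proof}

\begin{definition}
A \emph{bubble} is a sequence $(x_n,s_n)$, with $x_n$ convergent and $s_n\to0$, such that $h(x_n)>0$ and the rescalings satisfy $W_n\to W$ locally uniformly and $F_n\to-\Delta W$ in $L^2_{\rm loc}(\R^2)$, with $W$ as in \eqref{standard}. Two bubbles are \emph{separated} if $\operatorname{dist}(x_n,x_n')/(s_n+s_n')\to\infty$.
\end{definition}

These notions do not depend on the chart. Indeed, at small scales a change of isothermal coordinates converges to a similarity, and the functions $z_n$ are equicontinuous.

\begin{lem}\label{lem-bubble}
Suppose that $x_n\in B_1$, $\int_{B(x_n,r_n)}|f_n|>1$, $k_n\to\infty$ and $k_nr_n\to0$. Then, along a subsequence, there is a bubble $(x_n',s_n)$ with $s_n\le r_n$ and $|x_n'-x_n|\le2k_nr_n$.
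\end{lem}
\begin{proof}
We use the doubling argument of \cite{PQS}. Let $s(x)$ be the largest $s\le r_0$ with $\int_{B(x,s)}|f_n|\le1$. For fixed $n$ it has a positive lower bound. Start at $x=x_n$, and move to a point $x'$ whenever $|x'-x|\le k_ns(x)$ and $s(x')<s(x)/2$. The process ends at some $x_n'$ with $|x_n'-x_n|\le2k_nr_n$. Put $s_n=s(x_n')$ and rescale at $(x_n',s_n)$. Then
$$\int_{B_1}|F_n|=1,\qquad\int_{B(y,1/2)}|F_n|\le1\quad\text{for }|y|\le k_n.$$

By Lemma \ref{lem-reg}, $\nabla W_n$ is uniformly bounded and uniformly H\"older continuous on $B_{k_n}$. Hence $W_n\to W$ in $C^1_{\rm loc}$, with $|\nabla W|\le C$. Also $F_n\to\lambda He^W$ in $L^2_{\rm loc}$, where $H$ is a nonzero affine function, and $\lambda>0$ because $\int_{B_1}|F_n|=1$.

The integrals $\int_{B(y,1/2)}|H|$ have a positive lower bound. The mass and gradient bounds therefore give $W\le C$, while \eqref{lower} gives $W\ge-C\log(2+|y|)$. Lemma \ref{lem-liouville} now applies. In particular $H$ is a positive constant, so $h(x_n')>0$ for large $n$.
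\end{proof}

No mass bound is available yet, so we count the bubbles by the decay they impose on $m$.

\begin{definition}
Let $t_n\to0$ and $\beta\ge4$. The sequence $(x_n,t_n)$ has \emph{weight} $\beta$ if there is $C$ such that
$$\liminf_{n\to\infty}\big(m(x_n,t_n)-m(x_n,Rt_n)\big)\ge\beta\log R-C\quad\text{for all }R\ge4.$$
\end{definition}

By \eqref{standard}, every bubble has weight $4$.

\begin{lem}\label{lem-weight}
Let $(x_n,t_n)$ have weight $\beta$, and let $0<\ep<1/4$. There is $j_0$ such that, for large $n$ and all $j\ge j_0$ with $2^jt_n\le r_0$,
$$D(x_n,2^jt_n)\ge\beta-\ep,\qquad\lambda(x_n,2^jt_n)\le C2^{-j/4}.$$
\end{lem}
\begin{proof}
Put $a_j=\big(m(x_n,t_n)-m(x_n,2^jt_n)\big)/\log2$. For fixed $j\ge2$ and large $n$, the hypothesis and \eqref{lower} give $\beta j-C\le a_j\le Cj$. By \eqref{growth} and Lemma \ref{lem-upper},
$$\lambda(x_n,2^jt_n)\le C_02^{3.1j-a_j}\le C2^{-j/4}.$$
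Choose $j_1$ so that the last expression is at most $\ep/(2C_1)$ for $j\ge j_1$. Then choose $j_0>j_1$ so large that $a_{j_0}-a_{j_1}\ge(\beta-\ep/2)(j_0-j_1)$ for large $n$. Some $j\in[j_1,j_0)$ has $D(x_n,2^jt_n)=a_{j+1}-a_j\ge\beta-\ep/2$. Apply Lemma \ref{lem-persist} starting from this radius.
\end{proof}

The weights of distinct points add up.

\begin{lem}\label{lem-add}
Let $R\ge4$ and $Rr_n\le r_0$. For $l=1,\dots,L$, let $(x_n^l,t_n^l)$ have weight $\beta_l$, where $t_n^l=o(r_n)$, $|x_n^l-x_n|\le r_n$, and $|x_n^l-x_n^{l'}|\ge cr_n$ for $l\ne l'$. Then
$$\liminf_{n\to\infty}\big(m(x_n,r_n)-m(x_n,Rr_n)\big)\ge\Big(\sum_l\beta_l\Big)\log\frac{R-1}2.$$
\end{lem}
\begin{proof}
Rescale at $(x_n,r_n)$, and put $y_n^l=(x_n^l-x_n)/r_n$. By Lemma \ref{lem-weight} and \eqref{compare}, $\lambda(x_n,r_n)\to0$. Fix $\ep\in(0,1/4)$ and a small $\tau>0$. Sum the lower bound for $D$ over the dyadic radii between $\tau r_n$ and $r_n$, and use \eqref{lower}. For large $n$ this gives
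\begin{equation}\label{pole}
W_n\ge(\beta_l-\ep)\log(1/\tau)-C\quad\text{on }\overline{B(y_n^l,\tau)},
\end{equation}
with $C$ independent of $\tau$.

Let $\mu_n=\min_{\overline{B_R}}W_n\le0$ and $\Omega_n=B_R\setminus\bigcup_l\overline{B(y_n^l,\tau)}$. The function
$$\Gamma_n(y)=\mu_n+\sum_l(\beta_l-2\ep)\log\frac{R-1}{|y-y_n^l|}$$
is harmonic in $\Omega_n$, and $\Gamma_n\le W_n$ on $\partial B_R$. If $\tau$ is small, then by \eqref{pole} we also have $\Gamma_n\le W_n$ on the small circles, and $W_n>0$ on the small closed discs. Choose $K$, independent of $n$, with $\Gamma_n\le K$ on $\partial\Omega_n$. By \eqref{kato} and the minimum principle,
$$W_n\ge\min(W_n,K)\ge\Gamma_n-o(1)\quad\text{in }\Omega_n.$$
A point of $\overline{B_1}$ where $W_n=0$ lies in $\Omega_n$, within distance $2$ of each $y_n^l$. Evaluating there gives $-\mu_n\ge\sum_l(\beta_l-2\ep)\log\frac{R-1}2-o(1)$. Let $\ep\to0$.
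\end{proof}

\begin{lem}\label{lem-count}
There is a uniform bound on the number of pairwise separated bubbles along any subsequence.
\end{lem}
\begin{proof}
Suppose first that $k$ separated bubbles $(x_n^j,s_n^j)$ converge to the same point. Let $t_n=s_n^1$ if $k=1$, and let $t_n$ be the diameter of $\{x_n^1,\dots,x_n^k\}$ if $k\ge2$. We claim that $(x_n^1,t_n)$ has weight $4k$ along a subsequence.

This is known for $k=1$. For $k\ge2$, group the indices according to the limit of $(x_n^j-x_n^1)/t_n$. There are at least two groups. By induction, a group with $k_l$ members gives a sequence of weight $4k_l$ at a scale $o(t_n)$; for $k_l=1$ the scale is $o(t_n)$ by separation. Lemma \ref{lem-add} with $r_n=t_n$ proves the claim.

Now take $k$ separated bubbles with limits in a fixed disc $B(x,r_0/4)$, and group them by their limits. The claim, Lemma \ref{lem-add} with $r_n=r_0/4$ and $R=4$, and \eqref{lower} give $4k\log\frac32\le C$. Finitely many such discs cover $M$.
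\end{proof}

\section{Completion of the proof of Theorem \ref{thm-1}}

\begin{proof}[Proof of Proposition \ref{prop}]
By Lemma \ref{lem-count}, we may choose a subsequence carrying the largest possible number $k\ge0$ of separated bubbles $(x_n^j,s_n^j)$. Put $d_n(x)=\min_j\operatorname{dist}(x,x_n^j)$, and $d_n=1$ if $k=0$. We claim that for some $\ep_0>0$ and all large $n$,
\begin{equation}\label{small}
\int_{B(x,\ep_0d_n(x))}|f_n|\le1\quad\text{for every }x\in M.
\end{equation}
Otherwise there are discs $B(x_n,r_n)$ of mass greater than $1$ with $r_n=o(d_n(x_n))$. Lemma \ref{lem-bubble} with $k_n=(d_n(x_n)/r_n)^{1/2}$ gives a bubble $(x_n',s_n)$ with $s_n=o(d_n(x_n'))$. If $\operatorname{dist}(x_n',x_n^j)=O(s_n^j)$ along a subsequence, then $s_n=o(s_n^j)$. A fixed amount of mass would then concentrate at a point in the rescaling at $(x_n^j,s_n^j)$, against its convergence in $L^2_{\rm loc}$. So the new bubble is separated from the old ones, which contradicts the choice of $k$.

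\textbf{Case 1}: $k=0$. By \eqref{small} and Lemmas \ref{lem-upper} and \ref{lem-reg}, $w_n\le C$ and $f_n$ is bounded in $L^4(M)$. Elliptic estimates give $(i)$.

\textbf{Case 2}: $k\ge1$. Fix $j$ and work in a chart centered at $p_j=\lim x_n^j$. For $t=2^is_n^j\le r_0$, let $A_t$ be the set of points with $t\le|x-x_n^j|\le2t$ whose nearest bubble center is $x_n^j$. On $A_t$ we have $d_n\ge ct$. By \eqref{small}, $A_t$ is covered by a bounded number of discs of radius comparable to $t$ to which Lemma \ref{lem-reg} applies. By \eqref{compare} and Lemma \ref{lem-weight}, for $i\ge j_0$,
\begin{equation}\label{neck}
\int_{A_t}|f_n|\le C\lambda(x_n^j,t)\le C2^{-i/4}.
\end{equation}

Taking $t\in(r_0/2,r_0]$, we see that $\lambda(x_n^j,t)\to0$, so $\min_Mw_n\to-\infty$. By \eqref{macro}, $\lambda(x,r)\to0$ uniformly in $x$ for each fixed $r$, in every chart. By \eqref{small} and Lemma \ref{lem-reg}, $\int_{\{d_n\ge\delta\}}|f_n|\to0$ for each $\delta>0$. Summing \eqref{neck}, we conclude that
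$$\lim_{L\to\infty}\limsup_{n\to\infty}\int_{M\setminus\bigcup_jB(x_n^j,Ls_n^j)}|f_n|=0.$$
The removed discs are disjoint for large $n$. On each of them the rescaled density converges in $L^2$ to a positive function, whose integral tends to $8\pi$ as $L\to\infty$. Finally $h(x_n^j)>0$. This gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $w_n$ solve $-\Delta w_n=he^{u_n}-\rho$ with $\overline{w_n}=\overline{u_n}$, and put $\phi_n=u_n-w_n$. Then $I_\rho'(u_n)\xi=\int_M\nabla\phi_n\nabla\xi$, so $\phi_n\to0$ in $H^1$. Thus \eqref{eq-w} holds with $\omega_n=-\rho$.

In case $(i)$ of Proposition \ref{prop}, $u_n-\overline{u_n}$ converges in $H^1$. Its limit lies in the domain, since $\int_Mhe^{u_n-\overline{u_n}}=\rho e^{-\overline{u_n}}\ge c$. Case $(ii)$ is the other conclusion of the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}

\subsection{Disjoint positive sets}

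Let $u=(u_1,u_2)$ run through a Palais--Smale sequence; we omit the index $n$. Normalize $f_i=h_ie^{u_i}$ by $\int_Mf_i=\rho_i$. Let $-\Delta v_i=f_i-\rho_i$, and put
$$w_1=2v_1-v_2,\qquad w_2=2v_2-v_1,$$
with the constants chosen so that $\overline{w_i}=\overline{u_i}$. As in the scalar case, $\phi_i=u_i-w_i\to0$ in $H^1$.

\begin{lem}\label{lem-toda}
For $i=1,2$ we have $\overline{w_i}\le C$, $\|v_i-\overline{v_i}\|_{L^1}\le C$ and $v_i\ge\overline{v_i}-C$.
\end{lem}
\begin{proof}
Let $P=\min(v_1,v_2/2,0)$. Where $P=v_1$, we have $w_1\le0$. Where $P=v_2/2$, we have $w_2\le\frac32v_2\le0$. Kato's inequality therefore gives
$$-\Delta P\ge-C(1+e^{\phi_1}+e^{\phi_2}).$$
As in Lemma \ref{lem-lower}, $P\ge\overline P-C$, and so $\|P-\overline P\|_{L^1}\le C$. Moreover,
$$0\le v_1-P=\max\Big(0,\frac{w_1}2,\frac{2w_1+w_2}3\Big)\le w_1^++w_2^+.$$
With $S=\int_M(w_1^++w_2^+)$, we get $\|v_1-\overline{v_1}\|_{L^1}\le C+2S$ and $v_1\ge\overline{v_1}-C-S$. The same bounds hold for $v_2$.

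It remains to bound $S$. Testing the equation for $v_i$ with $h_i$ gives $\int_Mh_i^2e^{u_i}\le C+CS$. Since $\log s\le\sqrt s$,
$$w_i^+\le(h_i^2e^{u_i})^{1/2}+|\log h_i^2|+|\phi_i|.$$
By nondegeneracy $\log h_i^2\in L^1$. Hence $S\le C+C\sqrt S$, and $S\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}$(a)$]
As in \cite{SZ}, a component cannot blow up where its function is negative. Indeed, $v_i$ is subharmonic on $\{h_i<0\}$. By Lemma \ref{lem-toda}, on compact subsets of this set we have $v_i\le\overline{v_i}+C$, and hence $w_i\le\overline{w_i}+C\le C$. So $v_i-\overline{v_i}$ is bounded in $W^{2,4}_{\rm loc}(\{h_i<0\})$.

Choose a smooth $0\le\chi\le1$, supported in $\{h_2<0\}$ and equal to $1$ near $\{h_1\ge0\}$. Put
$$w=2v_1-\overline{v_2},\qquad\phi=\phi_1-\chi(v_2-\overline{v_2}),\qquad f=2h_1e^{w+\phi}.$$
The functions $\phi$ are precompact in $H^1$. Since $2f_1=fe^{-(1-\chi)(v_2-\overline{v_2})}$, Lemma \ref{lem-toda} gives
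$$|2f_1-f|\le Cf^-\mathbf 1_{\{\chi<1\}}.$$
On $\{\chi<1\}$ we have $w\le\overline{w_1}+C\le C$, so the right-hand side is bounded in $L^4$. Thus $-\Delta w=f+\omega$ has the form \eqref{eq-w}, with $\omega=2f_1-f-2\rho_1$.

Alternative $(ii)$ of Proposition \ref{prop} would give $2\rho_1=\lim\int_Mf\in8\pi\N$, which is excluded. Hence $v_1-\overline{v_1}$ converges in $C^1$ along a subsequence, and by symmetry so does $v_2-\overline{v_2}$. Therefore $u_i-\overline{u_i}$ converges in $H^1$. The limit lies in the domain because $\overline{u_i}\le C$.
\end{proof}

\subsection{Two limit profiles}

For $(b)$ we place one bubble of each component very close to the nodal line of $h_1$. Seen from outside, the pair multiplies $e^{u_1}$ by $|y|^{-2}$. With this factor a profile on the nodal line does exist, in contrast with Lemma \ref{lem-liouville}.

We use the Moser--Trudinger inequality
$$\log\int e^v\le A\int|\nabla v|^2+C.$$
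It holds with $A=1/16\pi$ on $H_0^1(B_1)$ \cite{Mos} and for functions of mean zero on $M$ \cite{Fon}. It holds with $A=1/8\pi$ for functions of mean zero in $H^1(B_1)$ \cite{CY}.

\begin{lem}\label{lem-V}
There is $V\in W^{2,4/3}_{\rm loc}(\R^2)\subset C^{1/2}_{\rm loc}(\R^2)$ with
$$-\Delta V=\frac{y_1}{|y|^2}e^V,\qquad\int_{\R^2}\frac{y_1}{|y|^2}e^V=4\pi,\qquad V(y)=V\Big(\frac y{|y|^2}\Big)-2\log|y|.$$
\end{lem}
\begin{proof}
Consider
$$\frac12\int_{B_1}|\nabla V|^2+\int_{\partial B_1}V-2\pi\log\int_{B_1}\frac{y_1}{|y|^2}e^V$$
on the nonempty subset of $H^1(B_1)$ where the last integral is positive. This functional is unchanged by adding constants, so assume $\int_{B_1}V=0$.

Split $V$ into a function $V_0\in H_0^1$ and a harmonic function. Then $\|\nabla V_0\|_2\le\|\nabla V\|_2$, and the harmonic part is at most $C\|\nabla V\|_2$ on $B_{1/2}$. On $B_{1/2}$ use H\"older's inequality with exponents $3/2$ and $3$, and then the inequality for $V_0$. On $B_1\setminus B_{1/2}$ use the inequality with $A=1/8\pi$. We get
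$$\log\int_{B_1}|y|^{-1}e^V\le\frac3{16\pi}\|\nabla V\|_2^2+C\|\nabla V\|_2+C.$$
Since $2\pi\cdot\frac3{16\pi}<\frac12$, the functional is coercive. Along a minimizing sequence the last integral stays away from zero, so a minimizer exists.

Add a constant so that this integral equals $2\pi$. Then $V$ solves the equation in $B_1$, with $\partial_rV=-1$ on $\partial B_1$. The inversion formula extends $V$ to a solution outside $B_1$ with the same mass and the same radial derivative on $\partial B_1$. The regularity follows from $|y|^{-1}e^V\in L^{4/3}_{\rm loc}$.
\end{proof}

Fix a point $q$ with $h_1(q)>0$, and let $\tau=\rho_2-4\pi\in(0,2\pi)$. Let $G_x$ be the Green function, with $-\Delta G_x=\delta_x-1$. The weight $K=h_2e^{2\pi G_p-4\pi NG_q}$ is positive near $p$ and lies in $L^r$ for all $r<2$. By H\"older's inequality and the Moser--Trudinger inequality,
$$\int_M|\nabla\xi|^2-\tau\log\int_MKe^{2\xi}$$
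is coercive on functions of mean zero with $\int_MKe^{2\xi}>0$, because $\tau<2\pi$. A minimizer $\xi\in W^{2,4/3}$ satisfies
$$-\Delta\xi=f_*-\tau,\qquad f_*=Ke^{2\xi+c_2},$$
for a constant $c_2$. We put
$$v_1^0=6\pi G_p+4\pi NG_q,\qquad v_2^0=4\pi G_p+\xi,$$
so that $f_*=h_2e^{2v_2^0-v_1^0+c_2}$.

\subsection{Test functions}

Take disjoint isothermal discs $B_1$ centered at $p$ and $q$, with $\nabla h_1(p)$ pointing in the positive $x_1$ direction. Let $\chi_p,\chi_q$ be cutoffs supported in them and equal to $1$ on $B_{1/2}$. In these discs all densities are taken with respect to $dx$.

Since $N\ge7$, we have $3(2N-1)<N(N-1)$. We can therefore fix $\theta>1$ with
$$\sigma_*:=\frac{3\theta}{2N(N-1)}<\frac1{4N-2}.$$
Let $\sigma$ vary in a compact interval $\Sigma\subset(0,\frac1{4N-2})$ having $\sigma_*$ in its interior. All estimates below are uniform in $\sigma$. For $t\to0$ put $T=\log(1/t)$, $d=t^\theta$ and $s=t^\sigma$.

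Near $p$ define
$$a_i=(id,0),\quad\ell_i=\ep_i^2+|x-a_i|^2\quad(i=1,2),\qquad V_t=V(x/t)-V(0)-2\log t.$$
Near $q$ let $q_1,\dots,q_N$ be equally spaced on the circle $|x|=s$, and put $\ell_j'=\eta^2+|x-q_j|^2$. The numbers $\ep_1,\ep_2,\eta$ are chosen below. By Lemma \ref{lem-V},
\begin{equation}\label{Vt}
V_t=\begin{cases}-2\log t+O\big((|x|/t)^{1/2}\big),&|x|\le t,\\-2\log|x|+O\big((t/|x|)^{1/2}\big),&|x|\ge t.\end{cases}
\end{equation}
The model densities are
$$U_i=\frac{4\ep_i^2}{\ell_i^2},\qquad U_j'=\frac{4\eta^2}{(\ell_j')^2},\qquad U_0=-\frac12\Delta V_t=\frac{e^{V(0)}t\,x_1}{2|x|^2}e^{V_t}.$$
On $\R^2$ the first two have mass $4\pi$, and $U_0$ has mass $2\pi$. Define
\begin{align*}
v_1&=v_1^0+\chi_p\Big(\log\frac{|x|^3}{\ell_1}+\frac12V_t\Big)+\chi_q\sum_j\log\frac{|x|^2}{\ell_j'},&v_2&=v_2^0+\chi_p\log\frac{|x|^2}{\ell_2},\\
u_1&=2v_1-v_2+\log t+c_1,&u_2&=2v_2-v_1+c_2.
\end{align*}
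The singularities cancel, and $v_1,v_2\in W^{2,4/3}(M)$.

On the half disc around $p$ we have
\begin{equation}\label{nearp}
h_1e^{u_1}=tK_1\frac{\ell_2}{\ell_1^2}e^{V_t},\qquad h_2e^{u_2}=K_2\frac{\ell_1}{\ell_2^2}e^{-V_t/2},\qquad f_*=\frac{K_2}{|x|}.
\end{equation}
On the half disc around $q$ we have
\begin{equation}\label{nearq}
h_1e^{u_1}=tK_3\prod_j(\ell_j')^{-2},\qquad h_2e^{u_2}=K_4\prod_j\ell_j',\qquad f_*=K_4|x|^{2N}.
\end{equation}
The functions $K_1,\dots,K_4$ are of class $C^{1/2}$ and do not depend on $t$ or $\sigma$. They satisfy $K_2(0)>0$, $K_3(0)>0$ and $K_1=\gamma x_1+O(|x|^{3/2})$, where $\gamma$ is a positive multiple of $e^{c_1}$. Choose $c_1$ so that $\gamma=e^{V(0)}/2$, and then set
\begin{equation}\label{scales}
4\ep_1^2=\gamma d^3/t,\qquad4\ep_2^2=K_2(0)d^2t,\qquad4\eta^2=K_3(0)\,t\,(Ns^{N-1})^{-4}.
\end{equation}
By the choice of $\theta$ and $\Sigma$, the quantities $d/t$, $\ep_1/d$, $\ep_2/d$, $s$ and $\eta/s$ are all $O(t^c)$.

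On the annuli $1/2\le|x|\le1$, the functions multiplying the cutoffs are $O(t^c)$ in $C^1$. For $V_t$ this follows from \eqref{Vt} and interior estimates. Therefore
\begin{equation}\label{lap}
-\Delta v_i=\mathcal F_i-\rho_i+O(t^c)
\end{equation}
with a uniformly small error, where
$$\mathcal F_1=\chi_p(U_0+U_1)+\chi_q\sum_jU_j',\qquad\mathcal F_2=\chi_pU_2+f_*.$$

\begin{lem}\label{lem-error}
We have $\int_Mh_ie^{u_i}=\rho_i+O(t^c)$ and $\|J_{\rho_1,\rho_2}'(u)\|_{H^{-1}}\to0$.
\end{lem}
\begin{proof}
Assign to the model densities the \emph{cores}
$$\Omega_i=B(a_i,\sqrt{\ep_id}),\qquad\Omega_j'=B(q_j,\sqrt{\eta s}),\qquad\Omega_0=\{\sqrt{dt}\le|x|\le\sqrt t\}.$$
Each model density has $L^1$ norm $O(t^c)$ outside its core. For $U_0$ this follows from
$$|U_0|\le C\Theta,\qquad\Theta=t|x|^{-1}(t+|x|)^{-2},$$
since $\Theta$ has bounded integral, and integral $O(t^c)$ outside $\Omega_0$.

\textbf{The first component.} By \eqref{Vt}--\eqref{scales} and $\prod_{l\ne j}|q_l-q_j|=Ns^{N-1}$, the density $h_1e^{u_1}$ equals
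\begin{itemize}
\item $(1+O(t^c))U_1$ on $\Omega_1$;
\item $(1+O(t^c))U_j'$ on $\Omega_j'$;
\item $U_0+O(t^c)\Theta$ on $\Omega_0$.
\end{itemize}
Near $p$, its absolute value is at most $CU_1$ for $|x|\le3d$, and at most $C\Theta$ for $|x|\ge3d$. Near $q$ it is at most $C\sum_jU_j'$, because each point is at distance at least $cs$ from all the $q_j$ but one. Elsewhere it is $O(t)$. So its $L^1$ norm off these cores is $O(t^c)$.

\textbf{The second component.} On $\Omega_2$ we have $h_2e^{u_2}=(1+O(t^c))U_2$. Near $p$, its absolute value is at most $CU_2$ for $|x|\le3d$. For $3d\le|x|\le\sqrt t$ it is at most $C(t+|x|)|x|^{-2}$, whose integral there is $O(tT+\sqrt t)$. The $L^1$ norm of $f_*$ on $\{|x|\le\sqrt t\}$ is $O(\sqrt t)$. Near $q$, \eqref{nearq} gives $h_2e^{u_2}-f_*=O(s)$. Everywhere else $h_2e^{u_2}=(1+O(t^c))f_*$.

Thus $\|h_ie^{u_i}-\mathcal F_i\|_{L^1}=O(t^c)$ for $i=1,2$. Integrating \eqref{lap} gives the first assertion. The components of $J'_{\rho_1,\rho_2}(u)$ are
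$$E_i=-\Delta v_i+\rho_i-\rho_i\frac{h_ie^{u_i}}{\int_Mh_ie^{u_i}}.$$
We have shown that $\|E_i\|_{L^1}=O(t^c)$, and the explicit formulas give $\|E_i\|_{L^{3/2}}=O(t^{-C})$. By interpolation, $E_i\to0$ in $L^r$ for some $r>1$, and hence in $H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}$(b)$]
The functions $v_i$ are bounded in $L^4$, and $\|u_i\|_\infty=O(T)$. In particular,
$$\overline{u_1}=-T+O(1),\qquad\overline{u_2}=O(1),\qquad\int_Mf_*u_2=O(1).$$
The Dirichlet part of $J_{\rho_1,\rho_2}(u)$ equals $\frac12\sum_i\int_M\nabla v_i\nabla u_i$. By \eqref{lap} and Lemma \ref{lem-error},
$$J_{\rho_1,\rho_2}(u)=\frac12\sum_i\Big(\int_M\mathcal F_iu_i+\rho_i\overline{u_i}\Big)+O(1).$$
Each model density contributes $O(Tt^c)$ outside its core. On the cores, up to bounded errors,
\begin{gather*}
u_1=\log(U_1/d)\ \text{ on }\Omega_1,\qquad u_1=\log U_j'\ \text{ on }\Omega_j',\qquad u_2=\log U_2\ \text{ on }\Omega_2,\\
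u_1=3T-2\log\big(|y|(1+|y|)\big)\ \text{ on }\Omega_0,\quad\text{where }y=x/t.
\end{gather*}
Using \eqref{scales}, we obtain, again up to bounded errors,
\begin{align*}
\int U_1u_1&=4\pi(4\theta-1)T,&\int U_0u_1&=6\pi T,\\
\int U_j'u_1&=4\pi\big(1-4(N-1)\sigma\big)T,&\int U_2u_2&=4\pi(2\theta+1)T.
\end{align*}
Since $\rho_1=4\pi N+6\pi$, these add up to
$$J_{\rho_1,\rho_2}(u)=8\pi N(N-1)(\sigma_*-\sigma)T+O(1).$$

As $t\to0$, the energy tends to $+\infty$ at one endpoint of $\Sigma$ and to $-\infty$ at the other. It is continuous in $\sigma$. Given $\Lambda\in\R$, for each small $t$ we can therefore choose $\sigma\in\Sigma$ with $J_{\rho_1,\rho_2}(u)=\Lambda$. By Lemma \ref{lem-error} this gives a Palais--Smale sequence at level $\Lambda$. It is not compact, because $\int_Mh_1e^{u_1-\overline{u_1}}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $O=\{h_1>0\}\cap\{h_2>0\}$. By the assumptions on the gradients, the closure of $O$ is $\{h_1\ge0\}\cap\{h_2\ge0\}$. If $O$ is empty, Theorem \ref{thm-2}$(a)$ applies.

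Otherwise $O$ has a boundary point, since $O\ne M$. There one of the functions vanishes and the other is nonnegative. If both vanish, we can move along one nodal line to make the other function positive. After exchanging the indices if necessary, Theorem \ref{thm-2}$(b)$ applies, and its parameters lie outside $4\pi\N$.
\end{proof}

\end{document}
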